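\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,framed}
\usepackage{hyperref}

\def\dd{\mathinner{.\,.}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cOtilde}{\tilde{\cO}}
\newcommand{\lcp}{\mathsf{lcp}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Dynproblem}[4]{
\begin{framed}
\noindent\textbf{Problem:} \textsc{#1}

\noindent\textbf{Input:} #2

\noindent\textbf{Update:} #3

\noindent\textbf{Query:} #4
\end{framed}}

\title{A Simple Algorithm for Dynamic Longest Common Substring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the fully dynamic longest common substring problem, two strings of length at most $n$ are edited one letter at a time, and a longest substring common to both must be reported after every edit. Charalampopoulos, Gawrychowski, and Pokorski [ICALP 2020, full version] gave a Las Vegas algorithm with $\cO(\log^7 n)$ amortized update time and $\cOtilde(n)$ space. We give a short proof of a stronger statement: $\cO(\log^6 n)$ amortized time and $\cOtilde(n)$ space suffice, deterministically. Our only imported tools are balanced search trees and longest common prefix queries on dynamic strings, which we use as a black box. A one-rule parsing supplies anchors for the common substrings. The triangle inequality in a trie then lets us score the anchors of the two strings separately, so that the best two can be found by keeping maxima.
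\end{abstract}

\section{Introduction}

Finding a longest common substring (LCS) of two strings is one of the oldest applications of suffix trees, which solve the problem in linear time~\cite{Wei73,Far97}. This paper concerns the version in which both strings change.

\Dynproblem{Fully Dynamic LCS}
{Strings $S$ and $T$, initially empty and never longer than $n$.}
{An \emph{edit}: insert, delete, or substitute one letter of $S$ or $T$.}
{Report the length of an LCS and where it occurs in $S$ and in $T$.}

Comparing two given fragments of dynamic strings is well understood. Mehlhorn, Sundar, and Uhrig~\cite{MSU97} showed how to do it in polylogarithmic time. Faster structures, which also compute longest common prefixes, are due to Alstrup, Brodal, and Rauhe~\cite{ABR00}, to Gawrychowski et al.~\cite{GKK18}, and to Kempa and Kociumaka~\cite{KK22}. Such a structure tells us how far a given alignment of $S$ and $T$ extends. The difficulty of dynamic LCS lies in knowing which alignment to try.

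Amir et al.~\cite{ACI17} first studied the LCS after a single edit. Amir, Charalampopoulos, Pissis, and Radoszewski~\cite{ACPR20} then handled arbitrary sequences of edits in $\cOtilde(n^{2/3})$ time each. Polylogarithmic time was reached by Charalampopoulos, Gawrychowski, and Pokorski~\cite{CGP20}. Their main result (Theorem~4.1 of the full version) is a Las Vegas structure of size $\cOtilde(n)$ whose amortized update time is $\cO(\log^7 n)$ with high probability. They also prove $\Omega(\log n/\log\log n)$ lower bounds and treat the case of one static string; we do not revisit those results.

We give a simpler proof of their main result. The simplification also saves a logarithmic factor and removes the randomization (Theorem~\ref{thm:main}).

\paragraph{Techniques and roadmap.}
We keep the two-step plan of~\cite{CGP20}. The first step maintains \emph{anchors} in $S$ and $T$, each with a left and a right context, so that every common substring is aligned by two anchors. The second step maintains the two anchors whose contexts agree the most; its static version appears in~\cite{CCI18}. We carry out both steps differently.

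In~\cite{CGP20}, the anchors are read off the internal parse trees of the randomized structure of~\cite{GKK18}. That argument depends on how fragments decompose in those trees and how the trees change, and it treats concatenation nodes and power nodes separately. In Sections~\ref{sec:parsing} and~\ref{sec:anchoring} we define nested sets of cuts by a single rule and analyze them from scratch. One short lemma yields both the alignment property and the update procedure. The rule is one round of the deterministic coin tossing of Cole and Vishkin~\cite{CV86}, followed by taking local maxima. Parsings of this kind, and their local consistency, go back to~\cite{MSU97,SV96}. From~\cite{CGP20} we also take the idea of skipping the interior of long runs by considering an extremal occurrence.

For the second step, \cite{CGP20} maintains two dynamic compacted tries, a dynamic heavy-light decomposition of each, and an augmented dynamic 2D range tree for each pair of heavy paths. Section~\ref{sec:pairs} needs none of these. It rests on the inequality
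\[
\lcp(P,P')\ \ge\ \lcp(P,M)+\lcp(P',M)-|M|,
\]
which holds for all strings and whose right-hand side separates $P$ from $P'$. A few choices of $M$ per string suffice to attain equality. They come from centroid decomposition, as in distance labels for trees~\cite{Pel00,CHKZ03}; pairing centroids from two trees is folklore in programming contests. Our decompositions are static, and we handle insertions in the manner of Bentley and Saxe~\cite{BS80}.

\section{Preliminaries}

We work in the word RAM model, and letters are integers of $\cO(\log n)$ bits. We write $[i\dd j]$ for $\{i,\ldots,j\}$. A \emph{cut} of a string $U=U[1]\cdots U[|U|]$ is an integer $i\in[0\dd|U|]$, viewed as the place following the first $i$ letters. The \emph{fragment} between cuts $i\le j$ is $U(i\dd j]=U[i+1]\cdots U[j]$. We write $U^R$ for $U$ reversed, $U^\infty$ for $UUU\cdots$, and $\lcp(U,V)$ for the length of the longest common prefix of $U$ and $V$.

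All strings are kept in a growing collection and are referred to by handles, stored together with their lengths. A \emph{string operation} is one of the following: add a one-letter string; add the concatenation of two stored strings; split a stored string at a given cut and add both parts; read a given letter of a stored string; compute the $\lcp$ of two stored strings. No operation destroys its arguments, and the empty string is treated as a trivial special case. A constant number of string operations suffices to extract a fragment, to apply an edit, or to compare two strings lexicographically.

\begin{theorem}[{\cite[Section 8 of the full version]{KK22}; see also \cite{CKW22}}]\label{thm:strings}
If the total length of the stored strings and the size of the alphabet are at most $N$, then each string operation can be performed deterministically in $\cO(\log N\cdot(\log\log N)^{\cO(1)})$ time.
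\end{theorem}

We will have $N=n^{\cO(1)}$, and any implementation with $\cO(\log^2 n)$ time per string operation would do. In particular, the Las Vegas structure of~\cite{GKK18}, on which~\cite{CGP20} relies, gives our bounds with high probability.

\section{Fully Dynamic LCS}

This section is devoted to the following theorem.

\begin{theorem}\label{thm:main}
\textsc{Fully Dynamic LCS} has a deterministic solution that uses $\cOtilde(n)$ space and spends $\cO(\log^6 n)$ amortized time per edit, including the time to report an LCS.
\end{theorem}

Until the wrap-up, we assume that there are at most $3n$ edits in total. All versions of $S$ and $T$ then have at most $3n^3$ distinct non-empty substrings, so these can be given distinct \emph{names} of $w=\lceil\log_2(3n^3)\rceil$ bits. Everything below holds for any such naming. The algorithm can therefore name a string when it first needs to, using the smallest unused integer; in the analysis, the remaining substrings get arbitrary unused names. The named strings are kept in a lexicographically sorted balanced search tree, so obtaining a name takes $\cO(\log n)$ string operations.

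\subsection{Locally Consistent Parsing}\label{sec:parsing}

For a string $U$, we define sets of cuts $B_0(U)\supseteq B_1(U)\supseteq\cdots$. The elements of $B_k(U)$ are the level-$k$ \emph{boundaries}, and the fragments between consecutive ones are the level-$k$ \emph{blocks}.

\begin{definition}\label{def:parsing}
Let $B_0(U)=[0\dd|U|]$, and suppose that $B_k(U)=\{b_1<\cdots<b_s\}$. For $1<i<s$, let $y$ and $z$ be the names of the blocks that end and start at $b_i$, respectively. The \emph{height} of $b_i$ is $0$ if $y=z$. Otherwise it is $2j+y_j+1$, where $j\in[0\dd w-1]$ is the lowest bit in which $y$ and $z$ differ and $y_j$ is that bit of $y$. A boundary $b_i$ with $2<i<s-1$ is a \emph{peak} if it is strictly higher than both $b_{i-1}$ and $b_{i+1}$. We let $B_{k+1}(U)$ be the set of peaks.
\end{definition}

Whether a boundary is a peak depends only on the two blocks on each side of it. The predecessor of a peak is not a peak, so $|B_{k+1}(U)|\le|B_k(U)|/2$. Hence $B_K(U)=\emptyset$ for $K=\lfloor\log_2(n+1)\rfloor+1$.

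A fragment is parsed in nearly the same way inside $U$ as it is on its own.

\begin{lemma}\label{lem:local}
Let $X=U(a\dd e]$. For every $k$, the sorted list of $B_k(U)\cap[a\dd e]$ is a concatenation $D^-CD^+$, where $C$ lists $a+B_k(X)$ and each of $D^-$ and $D^+$ has at most two elements. Moreover, $D^-$ can be taken empty if $a=0$, and $D^+$ if $e=|U|$.
\end{lemma}
\begin{proof}
For $k=0$, take $D^-$ and $D^+$ empty. For the inductive step, write $C=C_1C_2C_3$, where $C_1$ consists of the first two elements of $C$ and $C_3$ of the last two remaining ones (or fewer, if $C$ is too short). An element of $C_2$ has the same two blocks on each side in $X$ as in $U$, so it is a peak in both or in neither. No element of $C_1$ or $C_3$ is a peak in $X$. Thus the peaks of $U$ in $C_2$ are exactly $a+B_{k+1}(X)$.

Each of $D^-C_1$ and $C_3D^+$ consists of at most four consecutive boundaries, and so contains at most two peaks of $U$. These peaks form the new $D^-$ and $D^+$. If $a=0$ and $D^-$ is empty, then $C_1$ lies among the first two boundaries of $U$, which are not peaks, so the new $D^-$ is empty. The case $e=|U|$ is analogous.
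\end{proof}

\subsection{Anchoring the LCS}\label{sec:anchoring}

\begin{definition}\label{def:anchor}
Let $B_k(U)=\{b_1<\cdots<b_s\}$. A boundary $b=b_i$ is a level-$k$ \emph{anchor} if $|i-j|\le 2w+3$ for some $j$ such that $b_j$ is a peak or $j\in\{1,s\}$. The \emph{window} of this anchor is $[\ell\dd r]$, where $\ell$ is the sixth level-$(k+1)$ boundary strictly to the left of $b$ (or $0$ if there is none) and $r$ is the sixth one strictly to the right (or $|U|$ if there is none). Its \emph{pair} is $(U(\ell\dd b]^R,\ U(b\dd r])$.
\end{definition}

The only boundaries left out lie inside runs of equal blocks.

\begin{lemma}\label{lem:run}
A level-$k$ boundary that is not a level-$k$ anchor has four level-$k$ blocks on each side, and these eight blocks are equal.
\end{lemma}
\begin{proof}
Consecutive boundaries cannot have the same positive height. Indeed, if the three blocks around them have names $x,y,z$, this would mean that $x_j=y_j$ for a bit $j$ in which $x$ and $y$ differ.

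Suppose that $b_i$ is not an anchor. It is more than $2w+3$ steps from $b_1$ and $b_s$, so the eight blocks exist. If they are not all equal, some boundary within three steps of $b_i$ has positive height. Starting there, keep moving to a strictly higher neighbor until a peak, $b_2$, or $b_{s-1}$ is reached; by the previous paragraph, we cannot get stuck earlier. Heights are at most $2w$, so we make at most $2w-1$ moves. Hence $b_i$ is within $2w+3$ steps of a peak, $b_1$, or $b_s$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:anchor}
Let $X$ be a non-empty common substring of $S$ and $T$. There are a level $k$ and a cut $x$ of $X$ such that, for both $U\in\{S,T\}$, the following holds. If $U(a\dd e]$ is the leftmost occurrence of $X$ in $U$, then $a+x$ is a level-$k$ anchor of $U$ whose window contains $[a\dd e]$.
\end{lemma}
\begin{proof}
Let $k$ be the largest level with $|B_k(X)|\ge 2$; level $0$ satisfies this inequality. By Lemma~\ref{lem:local}, $[a\dd e]$ contains at most five level-$(k+1)$ boundaries of $U$. The window of any level-$k$ anchor in $[a\dd e]$ thus contains $[a\dd e]$. It remains to choose $x$, depending on $X$ only, so that $a+x$ is an anchor.

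From now on, all blocks and boundaries are at level $k$. Write $X=YAZ$, where $A$ is the first block of $X$. By Lemma~\ref{lem:local}, the blocks of $X$ are blocks of $U$, and $[a\dd e]$ contains at most two further boundaries of $U$ on each side of them.

\emph{Case 1: $Z$ is a prefix of $A^\infty$.} Let $x=|Y|$, and suppose that $a+x$ is not an anchor. By Lemma~\ref{lem:run}, the four blocks of $U$ before it equal $A$. The last three of them cover $Y$, so $|Y|\le3|A|$. Hence the string $A^5Z$, which ends at cut $e$ of $U$, has period $|A|$ and length at least $|X|+|A|$. Its suffix $X$ therefore also occurs $|A|$ letters earlier, contradicting the choice of $a$.

\emph{Case 2: $Z$ is not a prefix of $A^\infty$.} Take the longest initial sequence of blocks of $X$ that all equal $A$, and let $x$ be the cut where it ends. Suppose that $a+x$ is not an anchor. By Lemma~\ref{lem:run}, the four blocks of $U$ after it equal $A$. By maximality, $x$ is then the last boundary of $X$, so the first three of these blocks cover the rest of $X$. This makes $Z$ a prefix of $A^\infty$, a contradiction.
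\end{proof}

Color the pairs of all anchors of $S$, at all levels, red, and those of $T$ blue. The \emph{agreement} of a red pair $(P,Q)$ and a blue pair $(P',Q')$ is $\lcp(P,P')+\lcp(Q,Q')$. Both colors are always present, since cut $0$ is a level-$0$ anchor.

\begin{corollary}\label{cor:lcs}
Let a red pair $(P,Q)$ and a blue pair $(P',Q')$, with anchors $b$ and $b'$, have maximum agreement. Put $p=\lcp(P,P')$ and $q=\lcp(Q,Q')$. Then $S(b-p\dd b+q]=T(b'-p\dd b'+q]$ is an LCS.
\end{corollary}
\begin{proof}
The two fragments are equal by the definition of pairs. For any non-empty common substring $X$, Lemma~\ref{lem:anchor} gives two anchors whose pairs have agreement at least $x+(|X|-x)=|X|$.
\end{proof}

We now show that an edit affects few pairs.

\begin{lemma}\label{lem:update}
The red and blue pairs can be maintained with $\cO(\log^2 n)$ insertions and deletions per edit, computed in $\cO(\log^3 n)$ time plus $\cO(\log^2 n)$ string operations. The current anchor of a given pair can be retrieved in $\cO(\log n)$ time.
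\end{lemma}
\begin{proof}
We keep $S$, $T$, $S^R$, and $T^R$ in the collection. For each of $S$ and $T$ and each level, one balanced search tree holds the boundaries and another holds the anchors, which are cross-linked with their pairs. The trees store differences of consecutive elements, with subtree sums. In $\cO(\log n)$ time we can thus search, insert, delete, shift all elements beyond a given cut, or read the value of an element from a pointer to it.

Let an edit turn $U=XcY$ into $U'=Xc'Y$, where $|c|,|c'|\le 1$. By Lemma~\ref{lem:local}, $B_k(X)$ is an initial segment of both $B_k(U)$ and $B_k(U')$, and each of these has at most two further elements in $[0\dd|X|]$. The symmetric statement holds for $Y$. Let $\lambda$ be the eighth largest element of $B_k(U')\cap[0\dd|X|]$, or $0$ if there is none. Let $\rho$ be the eighth smallest element of $B_k(U')\cap[|Xc'|\dd|U'|]$, or $|U'|$ if there is none. The $k$-th \emph{zone} is $[\lambda\dd\rho]$ in $U'$ and $[\lambda\dd\rho-\delta]$ in $U$, where $\delta=|c'|-|c|$. Statements about level $k-1$ below are to be ignored for $k=0$.

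\emph{Outside the $k$-th zone, the level-$(k+1)$ boundaries, the level-$(k-1)$ anchors, and the pairs of these anchors do not change}, except that cuts to the right of the zone move by $\delta$. To see this, consider a cut $b<\lambda$; the other side is symmetric. The boundary $\lambda$ and the next five elements of $B_k(U')$ belong to $B_k(X)\subseteq B_{k-1}(X)$. Up to the last of these six cuts, $U$ and $U'$ therefore have the same letters and the same boundaries at levels $k-1$ and $k$. By Definitions~\ref{def:parsing} and~\ref{def:anchor}, this information determines whether $b$ is a level-$(k+1)$ boundary, whether it is a level-$(k-1)$ anchor, and, if so, its pair.

\emph{Inside the zone}, there are at most $16$ level-$k$ boundaries of $U'$, and hence at most $20$ of $U$. The level-$(k+1)$ boundaries in the zone are among them. In both strings, each end of the zone is a level-$k$ boundary or an end of the string. So every level-$(k-1)$ anchor in the zone is within $2w+3$ steps, in $B_{k-1}$, of a level-$k$ boundary in the zone or of the first or last element of $B_{k-1}$. There are $\cO(w)$ such anchors.

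The algorithm updates $B_0$ directly and then processes $k=0,1,\ldots,K$. At step $k$ it already knows $B_{k-1}(U')$ and $B_k(U')$, and it computes the $k$-th zone. In the trees of level-$(k+1)$ boundaries and of level-$(k-1)$ anchors, it deletes the elements in the zone, shifts those to the right of it, and inserts the new elements of the zone. The new boundaries are found by testing at most $16$ candidates, using four names each. The new anchors are found by the walks of $2w+3$ steps just described, and each of their pairs is extracted from $U'$ and its reverse with $\cO(1)$ tree and string operations. Each of the $\cO(\log n)$ steps thus uses $\cO(\log n)$ tree and string operations and replaces $\cO(\log n)$ pairs.
\end{proof}

\subsection{A Problem on Bicolored Pairs of Strings}\label{sec:pairs}

We are left with the following problem, called \textsc{LCP for Two Families of Pairs of Strings} in~\cite{CGP20}.

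\Dynproblem{Maximum Agreement}
{An initially empty multiset of red and blue pairs of strings from the collection.}
{Insert a pair, or delete a previously inserted one.}
{Report a red pair and a blue pair of maximum agreement.}

The \emph{score} of a string $P$ at a string $M$ is $\sigma_M(P)=\lcp(P,M)-|M|/2$. The \emph{direction} of $P$ from $M$ is $\bot$ if $M$ is not a prefix of $P$, and is the letter $c$ if $Mc$ is a prefix of $P$. The string $M$ itself has no direction. The next lemma is the triangle inequality in a trie.

\begin{lemma}\label{lem:triangle}
For all strings $P$, $P'$, and $M$, we have $\sigma_M(P)+\sigma_M(P')\le\lcp(P,P')$. Equality holds unless $P$ and $P'$ have a common direction from $M$.
\end{lemma}
\begin{proof}
Let $p=\lcp(P,M)$ and $p'=\lcp(P',M)$. Both are at most $|M|$, so $p+p'-|M|\le\min(p,p')\le\lcp(P,P')$. If there is no common direction, then one of the strings, say $P$, starts with $M$, and $\lcp(P,P')\le|M|$. Hence $p=|M|$ and $\lcp(P,P')=p'$.
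\end{proof}

The \emph{centroid tree} of a multiset $F$ of $f\ge1$ strings is defined recursively. Its root is labeled with the longest string $M$ that is a prefix of more than $f/2$ members of $F$. For each direction from $M$ taken by some member of $F$, the root has a child, whose subtree is the centroid tree of the members taking that direction. The \emph{route} of an arbitrary string $P$ starts at the root and, at each node, follows the direction of $P$ from the label, for as long as there is a corresponding child. For a node $u$ labeled $M$, we write $\sigma_u$ for $\sigma_M$.

\begin{lemma}\label{lem:centroid}
Let $1\le f\le m$, where $m\ge2$. The centroid tree of $F$ can be built with $\cO(f\log m)$ time and string operations. A route has $\cO(\log m)$ nodes and can be found, with the scores at its nodes, in $\cO(\log^2 m)$ time plus $\cO(\log m)$ string operations. For every $P\in F$ and every string $P'$, some node $u$ on both routes satisfies $\sigma_u(P)+\sigma_u(P')=\lcp(P,P')$.
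\end{lemma}
\begin{proof}
Fewer than $f/2$ members take direction $\bot$ from $M$, and, as $M$ is longest, at most $f/2$ take any other given direction. The depth is therefore at most $\log_2 f$.

To build the tree, sort $F$ once, as $F_1\le\cdots\le F_f$. Members with a given prefix are consecutive, so $M$ is the longest common prefix of $F_i$ and $F_{i+\lfloor f/2\rfloor}$ for the best index $i$. One more scan distributes the members into sorted lists for the children, and it meets the letter directions in increasing order. Each level of the recursion thus costs $\cO(f)$ time and string operations. A step of a route costs $\cO(1)$ string operations and a binary search among the children.

Finally, let $u$ be the last common node of the routes of $P$ and $P'$. Since $P\in F$, it belongs to the multiset from which the subtree of $u$ was built. If $P$ and $P'$ had a common direction at $u$, the corresponding child would exist and lie on both routes. So Lemma~\ref{lem:triangle} gives equality at $u$.
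\end{proof}

Only one of the two strings has to be known when the tree is built. This is why static trees suffice.

\begin{lemma}\label{lem:pairs}
In a sequence of at most $m$ updates to \textsc{Maximum Agreement}, each update can be processed in $\cO(\log^4 m)$ time plus $\cO(\log^2 m)$ string operations, both amortized. A query takes $\cO(\log m)$ time.
\end{lemma}
\begin{proof}
Number the pairs $0,1,2,\ldots$ in order of insertion. For $t\ge1$, let $d$ be the largest power of two dividing $t$. \emph{Group} $t$ has the \emph{first half} $[t-d\dd t-1]$ and the \emph{second half} $[t\dd t+d-1]$. Groups with the same $d$ are disjoint, so each number lies in $\cO(\log m)$ groups $t<m$. Any two numbers $i<j$ lie in the first and the second half, respectively, of some group: obtain $t$ from $j$ by clearing all bits below the highest bit in which $i$ and $j$ differ.

\emph{The structure.} When pair $t\ge1$ arrives, we \emph{open} group $t$. We take all pairs of its first half, including deleted ones, and build one centroid tree for their first components and one for their second components. These trees never change. We then register with the group every undeleted pair of its first half. Each pair of its second half, starting with pair $t$, is registered on arrival.

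To \emph{register} a pair $(P,Q)$, we consider every node $u$ on the route of $P$ in the first tree and every node $v$ on the route of $Q$ in the second tree, and put into \emph{bucket} $(u,v)$ an entry of weight $\sigma_u(P)+\sigma_v(Q)$. Each pair keeps a list of its entries, which are removed when the pair is deleted. A bucket containing both colors offers a \emph{candidate}: its heaviest red entry and its heaviest blue entry, valued at the sum of their weights. A query returns the two pairs of the most valuable candidate.

All entries are kept in one balanced search tree, ordered by bucket, color, weight, and pair number. The candidates are kept in another, ordered by value and bucket. Adding or removing an entry, and replacing the candidate of its bucket, takes $\cO(\log m)$ time, as does a query.

\emph{Correctness.} The entries of a red pair $(P,Q)$ and a blue pair $(P',Q')$ in bucket $(u,v)$ have total weight
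\[
\bigl(\sigma_u(P)+\sigma_u(P')\bigr)+\bigl(\sigma_v(Q)+\sigma_v(Q')\bigr)\ \le\ \lcp(P,P')+\lcp(Q,Q'),
\]
by Lemma~\ref{lem:triangle}. So the value of a candidate never exceeds the agreement of its pairs. Now take a red and a blue pair of maximum agreement. They lie in different halves of some open group, and both are registered with it. Applying Lemma~\ref{lem:centroid} to each tree of this group, we get a bucket that contains both pairs and for which the displayed inequality is an equality. Hence the most valuable candidate has value at least the maximum agreement, and its pairs are optimal.

\emph{Cost.} Each pair belongs to $\cO(\log m)$ open groups. In each of them it accounts for $\cO(\log m)$ string operations and $\cO(\log^2 m)$ time in building the trees and finding routes. It also has $\cO(\log^2 m)$ entries there, each added once and removed at most once. We charge all of this work to the insertion of the pair.
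\end{proof}

\paragraph{Wrap-up.}
We can now prove Theorem~\ref{thm:main}. We maintain the red and blue pairs with Lemma~\ref{lem:update} and pass every change to the structure of Lemma~\ref{lem:pairs}, with $m=\cO(n\log^2 n)$. After each edit, one query and Corollary~\ref{cor:lcs} give an LCS and its occurrences. An edit causes $\cO(\log^2 n)$ changes, so its amortized cost is $\cO(\log^6 n)$ time plus $\cO(\log^4 n)$ string operations. The stored strings have total length $n^{\cO(1)}$, so by Theorem~\ref{thm:strings} the string operations also take $\cO(\log^6 n)$ time. The space is bounded by the total time for $3n$ edits, which is $\cOtilde(n)$.

To allow arbitrarily many edits, we discard everything after every $n$ edits, including the collection and the names. We then start again from two empty strings and insert the at most $2n$ current letters one by one. Each instance processes at most $3n$ edits, and the $\cO(n\log^6 n)$ cost of a restart is charged to the $n$ edits that precede it. \qed

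\end{document}
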